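# Non(anti)commutative superspace in any dimension and to all orders

Claude

*Autonomous unpublished manuscript*

## Abstract

We classify, to all orders in the deformation parameter, the associative star products on flat superspace that are covariant under undeformed supertranslations. The dimension $d\ge 3$ and the number of supersymmetries are arbitrary. Every such product is equivalent to an explicit product of three exponentials, whose parameters are unique up to a supertranslation. We also find the largest possible rank of the matrix $\{\theta,\theta\}$ in every complex superspace. It is half the number of supercharges, except for a binomial deficit that can occur in dimensions $8k+1$, $8k+2$ and $8k+3$. In eleven dimensions and in type IIA it equals 10. For minimal supersymmetry we determine all the anticommutators that reach the bound. Finally, we list the real superspaces, of any signature, in which associativity forces the spinorial coordinates to anticommute.

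## 1. Introduction

Background fields in string theory deform the geometry seen by D-branes. A constant $B$-field makes the bosonic coordinates noncommutative [1], while Ramond–Ramond and gravitino backgrounds affect the spinorial ones [2]. It is then natural to ask which deformations of superspace leave the action of all supertranslations untouched.

Klemm, Penati and Tamassia [3] studied this question in four dimensions. They found that covariant coordinate algebras are labelled by constants which govern $\{\theta,\theta\}$, $[x,\theta]$ and $[x,x]$. We call these $A$, $C$ and $B$. Associativity forces $A=0$ in $N=1$ Minkowski superspace, but allows $A\neq0$ on half of the spinors in $N=2$ euclidean superspace. They constructed a star product through order $\hbar^2$ and left its completion open.

Closed formulas were later found in two cases. Chepelev and Ciocarlie [4] treated Majorana spinors in general dimension, where positivity again gives $A=0$. Ferrara, Lledó and Maciá [5] treated the case in which all the spinorial derivatives involved anticommute; see also [6]. Twists containing Lorentz generators, as in the recent work [7], deform the action of supersymmetry and lie outside this setting. For an ordinary Lie group, invariant Poisson structures can always be quantized [8], and formality theorems classify the quantizations abstractly [9], but without closed formulas.

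The allowed values of $A$ depend on the linear spaces of mutually anticommuting supercharges. Single supercharges of square zero have been studied systematically [10]. To our knowledge, the largest linear spaces of them have been determined only in the evident half-dimensional cases and for the ten-dimensional spinor variety [11].

The paper is organized as follows. Section 2 describes the covariant geometries in arbitrary dimension. In Section 3 we derive the associativity constraints, obtain the sharp bound (3.7) on the rank of $A$, and study the cases of equality. In Section 4 we construct the exact product (4.2) and prove that it exhausts the covariant associative products. In Section 5 we impose reality conditions and extend the Minkowski–euclidean comparison of [3] to every signature. Section 6 collects some remarks and the questions that remain open.

## 2. Covariant geometries in arbitrary dimension

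Let $V=\mathbb C^d$ with $d\ge3$, and let $S$ be a spinor module of dimension $n$. Let $\Gamma:S\times S\to V$ be symmetric and $\mathrm{Spin}(d)$-equivariant, with $\Gamma(s,\cdot)\ne0$ for $s\ne0$. On the superspace with coordinates $z=(x^\mu,\theta^\alpha)$ we set

$$p_\mu=i\partial_\mu,\qquad D_\alpha=\partial_\alpha+\tfrac12\Gamma^\mu_{\alpha\beta}\theta^\beta p_\mu,\qquad \{D_\alpha,D_\beta\}=\Gamma^\mu_{\alpha\beta}p_\mu . \tag{2.1}$$

The supercharges $Q_\alpha$ have the opposite relative sign and anticommute with the $D_\alpha$.

The possible $S$ are well known [10]. With $\Delta$ and $\Delta_\pm$ the irreducible spinor modules, they are as follows.

| $d \bmod 8$ | $S$ | multiplicity spaces |
|---|---|---|
| 1, 3 | $\Delta\otimes R$ | orthogonal, of dimension $N$ |
| 5, 7 | $\Delta\otimes R$ | symplectic |
| 2 | $\Delta_+\otimes R_+\oplus\Delta_-\otimes R_-$ | orthogonal, of dimensions $N_\pm$ |
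| 6 | $\Delta_+\otimes R_+\oplus\Delta_-\otimes R_-$ | symplectic |
| 0, 4 | $\Delta_+\otimes R\oplus\Delta_-\otimes R^*$ | dual to each other |

In each case $\Gamma_v=v_\mu\Gamma^\mu$ is the product of the spinor pairing $\langle s,v\cdot t\rangle$ with the pairing of the multiplicity spaces. Therefore $\Gamma_v$ is invertible when $v^2\neq0$, and

$$\Gamma_v^{-1}\Gamma_w=v^{-1}w, \tag{2.2}$$

where the right-hand side acts on $S$ by Clifford multiplication.

Constants take values in a supercommutative $\mathbb C$-algebra $\Lambda$, for instance a Grassmann algebra. We call them *numerical* if $\Lambda=\mathbb C$. Let $\mathfrak t$ be the span of $D_\alpha$ and $p_\mu$, and let $\mathcal U$ be its enveloping algebra with coefficients in $\Lambda$.

A multidifferential operator on superfields can be expanded uniquely in ordered monomials in $D$ and $p$. It is covariant exactly when its coefficients are annihilated by $Q$ and $p$, that is, when they are constant. Covariant operators on $k$ superfields are thus the elements of the graded tensor power $\mathcal U^{\otimes k}$. They act on $\Phi_1(z_1)\cdots\Phi_k(z_k)$, after which the points are identified.

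A subscript $i$ indicates the point on which an operator acts. The subscript $(12)$ stands for the substitution $D\to D_1+D_2$, $p\to p_1+p_2$, which expresses the Leibniz rule. Spinor indices are contracted in the order written.

The general even, graded antisymmetric, covariant biderivation is then

$$r_{12}=p_1Bp_2+C_1D_2-C_2D_1+D_1AD_2,\qquad C_i^\alpha=C^{\mu\alpha}p_{i\mu}. \tag{2.3}$$

Here $A^{\alpha\beta}$ is even and symmetric, $B^{\mu\nu}$ is even and antisymmetric, and $C^{\mu\alpha}$ is odd. We write $P=(A,B,C)$ and $\Gamma_i=\Gamma^\mu p_{i\mu}$.

A product that begins with $1+r$ has graded commutator $2r$ to first order. With $\chi^\mu_\alpha=D_\alpha x^\mu=\frac i2\Gamma^\mu_{\alpha\beta}\theta^\beta$, this gives

$$\begin{aligned}
\{\theta^\alpha,\theta^\beta\}&=-2A^{\alpha\beta},\\
[x^\mu,\theta^\alpha]&=2\big(iC^{\mu\alpha}+\chi^\mu_\beta A^{\beta\alpha}\big),\\
[x^\mu,x^\nu]&=2\big(-B^{\mu\nu}+iC^\mu\chi^\nu-iC^\nu\chi^\mu+\chi^\mu A\chi^\nu\big).
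\end{aligned}\tag{2.4}$$

In four dimensions these are the geometries of [3], up to normalizations.

## 3. Solving the associativity constraints

Let $\eta$ and $\zeta$ be odd spinors that anticommute with each other and with $D_i$. Equation (2.1) gives

$$[\eta D_i,D_i]=\Gamma_i\eta,\qquad [\eta D_i,\zeta D_i]=-\eta\Gamma_i\zeta . \tag{3.1}$$

Put $E_j=C_j+AD_j$. The part of $r_{ij}$ that contains $D_i$ is $-E_jD_i$, so $[r_{12},r_{13}]=-E_2\Gamma_1E_3$. The Jacobiator of (2.3) is therefore

$$Y=\sum_{\rm cyc}r_{(12)3}\,r_{12}=-\sum_{\rm cyc}[r_{12},r_{13}]=E_2\Gamma_1E_3+E_3\Gamma_2E_1+E_1\Gamma_3E_2 . \tag{3.2}$$

The terms with two, one and no spinorial derivatives are independent. Hence $Y=0$ is equivalent to

$$A\Gamma^\mu A=0, \tag{3.3}$$

$$A\Gamma^\mu C^\nu=A\Gamma^\nu C^\mu, \tag{3.4}$$

$$H\equiv C_2\Gamma_1C_3+C_3\Gamma_2C_1+C_1\Gamma_3C_2=0 . \tag{3.5}$$

These extend the conditions of [3, 4].

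In the rest of this section $A$ is numerical. Equation (3.3) says that the image $W\subset S$ of $A$ is *abelian*, meaning $\Gamma(W,W)=0$. Conversely, any nondegenerate $A\in\mathrm{Sym}^2W$, with $W$ abelian and $C=0$, solves all three conditions. The largest rank of $\{\theta,\theta\}$ is thus the largest dimension $\rho$ of an abelian subspace. Since $\Gamma_v$ is nondegenerate for generic $v$, we have $\rho\le n/2$.

To compute $\rho$ we degenerate to subspaces spanned by weight vectors, an idea that goes back to Malcev's work on abelian subalgebras [12]. The abelian subspaces of a given dimension form a projective variety. Borel's theorem [13] states that a connected solvable algebraic group acting on a nonempty projective variety has a fixed point. We may therefore assume that $W$ is stable under any such group of automorphisms of $\Gamma$.

Split each orthogonal or symplectic multiplicity space into two dual isotropic subspaces and an orthogonal remainder of dimension at most one. This gives

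$$S=S'_+\oplus S'_-\oplus S'' ,$$

where $S'_\pm$ are abelian, have equal dimensions, and satisfy $\Gamma(S'_\pm,S'')=0$. For $d\equiv0,4 \pmod 8$ we take $S'_\pm$ to be the two chiral summands. The remainder $S''$ contains one irreducible module for each odd $N$ or $N_\pm$, and $\Gamma$ does not pair two such modules with each other.

Let $\mathbb C^*$ act with weights $1,-1,0$ on the three summands. A subspace stable under $\mathbb C^*$ and a maximal torus of $\mathrm{Spin}(d)$ splits along $S'_+\oplus S'_-$ and the irreducible summands of $S''$. Its part in $S'_+\oplus S'_-$ has at most half the dimension of that space, and $S'_+$ reaches this value. It remains to treat an irreducible $S$ in dimensions $8k+1$, $8k+2$ and $8k+3$.

Take first $d=2l+1$, with $l=4k$ or $4k+1$. Realize $\Delta=\bigwedge\mathbb C^l$, with weight basis $u_I$ for $I\subset\{1,\dots,l\}$. The space $V$ is spanned by the creation operators $u_i$, the annihilation operators $\iota_i$, and $e_0=(-1)^{|I|}$. The invariant form pairs $u_I$ only with $u_{I^c}$. Hence

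$$\Gamma(u_I,u_J)\neq0\quad\Longleftrightarrow\quad |I\triangle J|\ge l-1 . \tag{3.6}$$

Choose a Borel subgroup whose Lie algebra contains the root vectors $\iota_ie_0$. The weights of $\Delta$ have multiplicity one, so a stable subspace is spanned by the $u_I$ with $I$ in some family $\mathcal F$. This family is closed under taking subsets. If the subspace is abelian, we apply (3.6) to $I$ and $J\setminus I$ and find

$$|I\cup J|\le l-2\qquad\text{for all } I,J\in\mathcal F .$$

For $d=3$ the family is empty, and $\rho=0$.

For $k\geq1$ we use Katona's theorem, including its equality cases [14]. Let $2\le s\le l-2$, and consider families of subsets of an $l$-element set whose pairwise unions have at most $s$ elements. The theorem states:

- If $s=2t$, the only largest family is $\{I:|I|\le t\}$.
- If $s=2t+1$, the only largest families are $\{I:|I\setminus\{y\}|\le t\}$, with $y$ a fixed element.

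Here $s=l-2$, so $t=2k-1$ in both cases. By (3.6) the extremal families do span abelian subspaces. Their size is

$$\sum_{i<2k}\binom{4k}{i}=\frac12\Big[2^{4k}-\binom{4k}{2k}\Big]$$

for $d=8k+1$, and twice this number for $d=8k+3$.

For $d=8k+2$, restrict $\Delta_\pm$ to $\mathrm{Spin}(8k+1)$. Then $\Gamma$ consists of the $(8k+1)$-dimensional bracket and one more component, which is a multiple of the invariant form $\langle\,,\rangle$. This form vanishes on the span of the $u_I$ with $|I|<2k$. Hence $\rho$ is the same as for $d=8k+1$.

Let $[N]\in\{0,1\}$ be the parity of $N$. We have proved that *the largest rank of $\{\theta,\theta\}$ in a covariant associative geometry is*

$$\rho=\frac12\left[n-\nu\binom{4k}{2k}\right],\qquad
\nu=\begin{cases}[N]& d=8k+1,\\ [N_+]+[N_-]& d=8k+2,\\ 2[N]& d=8k+3,\\ 0&\text{otherwise.}\end{cases}\tag{3.7}$$

Some values are:

| superspace | $d=3$, $N=1$ | $d=4$, any $N$ | $d=9,10$, $N=1$ | IIA | IIB | $d=11$ |
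|---|---|---|---|---|---|---|
| $n$ | 2 | $4N$ | 16 | 32 | 32 | 32 |
| $\rho$ | 0 | $2N$ | 5 | 10 | 16 | 10 |

We now ask which subspaces reach the bound. If $\dim W=n/2$, then $\Gamma_vW$ is the annihilator of $W$ for every $v$ with $v^2\ne0$. By (2.2), $W$ is then Lorentz invariant. So *for $\nu=0$ the extremal subspaces are those obtained by restricting to Lagrangian subspaces of the multiplicity spaces.* For $d\equiv 0,4\pmod 8$ this means a subspace of $R$ together with its annihilator in $R^*$.

Next let $S=\Delta$ and $d=2m+j$, with $m=4k\geq4$ and $j=1$ or $3$. Write

$$V=U\oplus U^*\oplus V_0,\qquad \Delta=\textstyle\bigwedge U\otimes\Sigma ,$$

where $U$ and $U^*$ are isotropic of dimension $m$, and $\Sigma$ is the spinor module of $V_0=\mathbb C^j$. A vector $v\in V_0$ acts as $(-1)^{\deg}\tau_v$. Katona's subspace is

$$W_0=\textstyle\bigwedge^{<2k}U\otimes\Sigma . \tag{3.8}$$

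It consists of the spinors killed by all products of $2k$ vectors of $U^*$, so it depends only on $U^*$. The stabilizer of $U^*$ is a maximal parabolic subgroup, and $W_0$ is not Lorentz invariant. The orbit of $W_0$ is therefore the Grassmannian of isotropic $m$-planes, of dimension $\binom m2+jm$.

Let $X$ be the variety of abelian subspaces of dimension $\rho$. Each irreducible component of $X$ is stable under $\mathrm{Spin}(d)$ and contains a Borel fixed point. By the equality case of Katona's theorem, it contains the orbit of $W_0$. To show that $X$ equals this orbit, it suffices to bound the dimension of its tangent space at $W_0$ by $\binom m2+jm$.

A tangent vector is a map $\phi:W_0\to\Delta/W_0$. It is determined by $\psi(s,y)=\langle\phi s,y\rangle$, where $y\in W_0^\perp=\bigwedge^{\le2k}U\otimes\Sigma$. The linearized abelian condition is

$$\psi(s,v\cdot t)=-\psi(t,v\cdot s),\qquad s,t\in W_0,\quad v\in V. \tag{3.9}$$

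For $|I|\le2k-1$ and $|J|\le2k$, let $M_{I,J}$ be the matrix of the form $\psi(u_I\otimes\cdot\,,u_J\otimes\cdot)$ on $\Sigma$. Equation (3.9) has three consequences.

- **(a)** Take $v=u_i$ and $t$ in $u_{J\setminus i}\otimes\Sigma$, with $i\in J$. Then $M_{I,J}=0$ if $i\in I$, and $M_{I,J}=\pm M^T_{J\setminus i,\,I\cup i}$ otherwise.
- **(b)** If $|J|\le2k-2$, choose $i\notin I\cup J$ and take $v=\iota_i$ and $t$ in $u_{J\cup i}\otimes\Sigma$. This gives $M_{I,J}=0$.
- **(c)** If $|J|\le2k-1$, taking $v\in V_0$ gives $M_{I,J}\tau_v=\pm(M_{J,I}\tau_v)^T$, with a sign independent of $v$.

By (a) and (b), $M_{I,J}$ vanishes for $|I|\le2k-3$. By (b) and (c), it vanishes for $(|I|,|J|)=(2k-2,2k-1)$. By (a), the components with $(|I|,|J|)=(2k-2,2k)$ are determined by those with $(2k-1,2k-1)$.

We are left with disjoint pairs for which $|I|=2k-1$ and $K=I\cup J$ has $m-2$ or $m-1$ elements. Applying (a) twice exchanges an element of $I$ with an element of $J$. All the matrices with the same $K$ therefore agree, up to fixed signs, with a single matrix $M_K$.

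For $j=1$ this leaves at most $\binom m2+m$ parameters. For $j=3$ there are two cases.

- If $|K|=m-1$, one application of (a) gives $M_K=\pm M_K^T$. This leaves at most three parameters.
- If $|K|=m-2$, then by (c) the products of $M_K$ with the three Pauli matrices are all symmetric or all antisymmetric. The first possibility makes $M_K$ a multiple of $\varepsilon_{\alpha\beta}$, and the second makes it zero.

The total is at most $\binom m2+3m$, as required.

For $d=8k+2$, an extremal subspace is also extremal in dimension $8k+1$. All of the latter are $\mathrm{Spin}(8k+1)$-conjugate to $W_0$, which is abelian in dimension $8k+2$. The two varieties therefore coincide.

We conclude that *for minimal supersymmetry in dimensions $8k+1$, $8k+2$ and $8k+3$, with $k\ge1$, the image of every $A$ of maximal rank is Lorentz conjugate to (3.8).* In eleven dimensions such an $A$ is specified by an isotropic four-plane and a nondegenerate symmetric $10\times10$ matrix. These solutions form an irreducible family of dimension $18+55=73$.

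## 4. The star product to all orders

From now on $P=\hbar P_1+\hbar^2P_2+\cdots$ is a formal series with coefficients in $\Lambda$. A covariant star product is an even element $F=1+O(\hbar)$ of $\mathcal U^{\otimes2}[[\hbar]]$. It is associative exactly when

$$\mathcal K(F)\equiv F_{(12)3}F_{12}-F_{1(23)}F_{23}=0 . \tag{4.1}$$

We define the product $\star_P$ by

$$F_P=e^{f_{12}}\,e^{b_{12}}\,e^{a_{12}}, \tag{4.2}$$

where

$$a_{12}=D_1AD_2,\qquad b_{12}=C_1D_2-C_2D_1,\qquad f_{12}=p_1Bp_2+\tfrac16\,C_1(\Gamma_1-\Gamma_2)C_2 .$$

The term of $F_P$ linear in $P$ is $r_{12}$. For $A=0$ a formula of this type, including the cubic term, was obtained in [4]. When all the derivatives involved anticommute, (4.2) reduces to the Moyal product of [5]. In general $a_{12}$ and $b_{12}$ do not commute, and their order matters.

Assume (3.3) and (3.4). From (3.1) we get

$$[a_{12},a_{13}]=-(AD_2)\Gamma_1(AD_3)=0,\qquad [b_{12},a_{13}+a_{23}]=(\Gamma_2C_1-\Gamma_1C_2)AD_3=0,$$

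and the same relations with the points permuted. Since $f$ is central,

$$\begin{aligned}
F_{(12)3}F_{12}&=e^{f_{(12)3}+f_{12}}\;e^{b_{13}+b_{23}}e^{b_{12}}\;e^{a_{12}+a_{13}+a_{23}},\\
F_{1(23)}F_{23}&=e^{f_{1(23)}+f_{23}}\;e^{b_{12}+b_{13}}e^{b_{23}}\;e^{a_{12}+a_{13}+a_{23}}.
\end{aligned}$$

Let $h_1,h_2,h_3$ be the three terms of $H$, in the order of (3.5). The commutators

$$[b_{12},b_{13}]=-h_1,\qquad [b_{12},b_{23}]=-h_2,\qquad [b_{13},b_{23}]=-h_3$$

are central. The two middle factors are thus $e^{b_{12}+b_{13}+b_{23}}$ multiplied by $e^{(h_1+h_2)/2}$ and by $e^{-(h_2+h_3)/2}$ respectively.

For $\varphi\in\mathcal U^{\otimes2}$, write

$$\delta\varphi=\varphi_{(12)3}+\varphi_{12}-\varphi_{1(23)}-\varphi_{23}.$$

Expanding the cubic term of $f$ gives $\delta f=\frac16(h_1-2h_2+h_3)$. Adding this to $\frac12(h_1+2h_2+h_3)$, we obtain the exact relation

$$F_{(12)3}F_{12}=e^{\frac23H}\,F_{1(23)}F_{23}. \tag{4.3}$$

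Hence *$\star_P$ is associative to all orders whenever the Jacobi conditions (3.3)–(3.5) hold.* If only (3.5) fails, (4.3) extends the second-order associator of [3] to all orders. It has the exponential form familiar from $R$-flux models [15].

The associative product has three further properties.

First, it terminates apart from the bosonic Moyal factor. The components of $AD_2$ anticommute by (3.3), so $a_{12}^{n+1}=0$. The terms containing $C$ are nilpotent because $C$ has finitely many odd components.

Second, it reproduces (2.4) without corrections. Every term of $F_P-1-r$, other than the powers of $a_{12}$, contains $p_i$ times another derivative at the same point. Such a term annihilates a product of two coordinates. So does $a_{12}^2$, because $D_\alpha D_\beta z$ is symmetric in $\alpha,\beta$ while $(AD_2)^\alpha(AD_2)^\beta$ is antisymmetric.

Third, if $\mathrm{tr}(A\Gamma^\mu)=0$, then for compactly supported superfields

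$$\int d^dx\,d^n\theta\;\Phi\star_P\Psi=\int d^dx\,d^n\theta\;\Phi\Psi . \tag{4.4}$$

Indeed, $f_{12}$, $b_{12}$ and $a_{12}=(D_1+D_2)AD_2-\frac12\mathrm{tr}(A\Gamma_2)$ lie in the right ideal generated by $p_1+p_2$ and $D_1+D_2$. So $F_P-1$ produces total derivatives. For numerical $A$ the trace condition is automatic, since $(A\Gamma^\mu)^2=0$.

We now show that there are no other products. Two products are *equivalent* if they are intertwined by a covariant redefinition of superfields, that is, by an even $T=1+O(\hbar)$ in $\mathcal U[[\hbar]]$. This acts as

$$F\longmapsto T_{(12)}\,F\,T_1^{-1}T_2^{-1}. \tag{4.5}$$

For $t\in\mathcal U$ put $\delta t=t_{(12)}-t_1-t_2$. We use the following standard fact [8]:

$$\delta t=0\ \Rightarrow\ t\in\Lambda\otimes\mathfrak t,\qquad\qquad \delta\varphi=0\ \Rightarrow\ \varphi=r+\delta t, \tag{4.6}$$

where $\varphi$ is even and $r$ has the form (2.3). The usual proof applies to the graded case. Symmetrization identifies the enveloping algebra, as a coalgebra, with the graded dual of $\mathbb C[x,\theta]$. The complex defined by $\delta$ then computes $\mathrm{Ext}_{\mathbb C[x,\theta]}(\mathbb C,\mathbb C)$. By the Koszul resolution this is the graded exterior algebra of $\mathfrak t$.

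We also need to control $F_P$ when the Jacobi conditions hold only approximately. Let $\mathrm{Alt}$ denote the signed sum over the permutations of the three points. Then $\mathrm{Alt}\,\delta\varphi=0$ for every $\varphi$. This is because $\varphi_{(12)3}$ and $\varphi_{1(23)}$ are each symmetric in two points, while $\varphi_{12}$ and $\varphi_{23}$ differ by a cyclic permutation.

Let $\mathcal K_s$ be the part of $\mathcal K(F_P)$ of degree $s$ in $P$. We have $\mathcal K_0=\mathcal K_1=0$. Up to a term $\delta\varphi$, the part $\mathcal K_2$ equals $r_{(12)3}r_{12}-r_{1(23)}r_{23}$. By (3.2), $\mathrm{Alt}\,\mathcal K_2=4Y$.

Now apply (4.3) with $\Lambda$ the free supercommutative algebra on the components of $P$, divided by the ideal generated by the coefficients of $Y$. It shows that each coefficient of $\mathcal K_s$ is a sum of coefficients of $Y$ multiplied by polynomials of degree $s-2$. Since $P=O(\hbar)$, it follows that

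$$Y(P)=O(\hbar^q)\quad\Longrightarrow\quad \mathcal K(F_P)=O(\hbar^q),\qquad \mathrm{Alt}\,\mathcal K(F_P)=4Y(P)+O(\hbar^{q+1}). \tag{4.7}$$

In particular, the Jacobi conditions are also necessary for $\star_P$ to be associative.

Let $F$ be any covariant associative product. Suppose that, after an equivalence,

$$F=F_P+\hbar^q\varphi+O(\hbar^{q+1}),\qquad Y(P)=O(\hbar^q).$$

This holds for $q=1$ with $P=0$. Associativity gives

$$\mathcal K(F_P)+\hbar^q\delta\varphi=O(\hbar^{q+1}).$$

Applying $\mathrm{Alt}$ and using (4.7), we find $Y(P)=O(\hbar^{q+1})$. A second use of (4.7) then gives $\delta\varphi=0$.

By (4.6), $\varphi=r'+\delta t$, where $r'$ has parameters $P'$. The redefinition $T=1-\hbar^qt$ removes $\delta t$. Replacing $P$ by $P+\hbar^qP'$ absorbs $r'$ and changes $Y$ only at order $\hbar^{q+1}$. This completes the inductive step. The process converges as a formal series, so $F$ is equivalent to some $F_P$ with $Y(P)=0$.

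It remains to decide when two such products are equivalent. Let $\epsilon=O(\hbar)$ be an odd spinor. By (3.1), the redefinition $T=e^{\epsilon D}$ acts as the shift $D_i\to D_i+\Gamma_i\epsilon$. In (2.3) this replaces $P$ by the parameters $\epsilon\cdot P$ given by

$$\begin{aligned}
A'&=A,\qquad C'^\mu=C^\mu+A\Gamma^\mu\epsilon,\\
B'^{\mu\nu}&=B^{\mu\nu}+C^\mu\Gamma^\nu\epsilon-C^\nu\Gamma^\mu\epsilon+\epsilon\Gamma^\mu A\Gamma^\nu\epsilon .
\end{aligned}\tag{4.8}$$

This is the effect of translating $\theta$ in (2.4). It preserves $Y=0$, and successive shifts add.

In (4.2), the shift adds to $a_{12}$ a central term and the term $\tilde b=\tilde C_1D_2-\tilde C_2D_1$, where $\tilde C^\mu=A\Gamma^\mu\epsilon$. By (3.3), $\tilde b$ commutes with $a_{12}$. Its commutator with $b_{12}$ is central and cubic in the momenta. The shifted product is therefore $e^wF_{\epsilon\cdot P}$, where $w(p_1,p_2)$ is a homogeneous cubic of order $\hbar^2\epsilon$.

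Both $e^wF_{\epsilon\cdot P}$ and $F_{\epsilon\cdot P}$ are associative, so $\delta w=0$. Applying (4.6) to polynomials in $p$ alone gives $w=\delta\sigma$, with $\sigma(p)$ a cubic of the same order. Thus $T_\epsilon=e^{-\sigma}e^{\epsilon D}$ carries $F_P$ to $F_{\epsilon\cdot P}$.

Conversely, suppose that $T=1+\hbar^qt+\cdots$ carries $F_P$ to $F_{P'}$. Then $P'-P=O(\hbar^q)$, and at order $\hbar^q$ the difference of the two bivectors equals $\delta t$. That difference is antisymmetric in the two points and $\delta t$ is symmetric, so both vanish. Hence $t=\epsilon_qD+v^\mu p_\mu$.

The operator $e^{\hbar^qv\cdot p}$ acts trivially in (4.5). Removing it and $T_{\hbar^q\epsilon_q}$ from $T$ leaves an equivalence $1+O(\hbar^{q+1})$ from $F_{(\hbar^q\epsilon_q)\cdot P}$ to $F_{P'}$. Iterating, we find $P'=\epsilon\cdot P$ with $\epsilon=\sum_q\hbar^q\epsilon_q$.

We conclude that *every covariant associative star product on flat superspace is equivalent to a product (4.2) whose parameters obey (3.3)–(3.5). Two of these are equivalent if and only if their parameters are related by (4.8).*

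In particular, the series $A(\hbar)$ is an invariant of the product. For numerical coefficients we have $C=\epsilon=0$, and the equivalence classes correspond one-to-one to the pairs $(A,B)$ with $A\Gamma^\mu A=0$.

## 5. Minkowski, euclidean and other real superspaces

Now let $V$, $S$ and $\Gamma$ be real, with $V$ of any signature, and let all coefficients be numerical. The conjugation $\dagger$ fixes $x$ and $\theta$ and reverses products. A star product is *hermitian* if $(\Phi\star\Psi)^\dagger=\Psi^\dagger\star\Phi^\dagger$.

For a superfield $\Phi$ of parity $|\Phi|$ we have

$$(p\Phi)^\dagger=-p\Phi^\dagger,\qquad (D\Phi)^\dagger=-(-1)^{|\Phi|}D\Phi^\dagger .$$

It follows that $(\Psi^\dagger\star_P\Phi^\dagger)^\dagger$ is the product (4.2) with parameters $(\bar A,-\bar B,0)$. This operation respects equivalence. By the uniqueness proved in Section 4, every hermitian associative product therefore has real $A$ and imaginary $B$. Conversely, such parameters make (4.2) hermitian.

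The leading coefficient of $A(\hbar)$ obeys (3.3) by itself. A nonzero real $A$ thus exists exactly when some real $s\ne0$ satisfies $\Gamma(s,s)=0$. There are three cases.

Suppose first that there are at least two timelike and two spacelike directions. Choose boosts in two orthogonal planes. A joint real eigenvector $s$ has weights $(\pm\frac12,\pm\frac12)$. Then $\Gamma(s,s)$ has weights $(\pm1,\pm1)$, which do not occur in $V$. So $\Gamma(s,s)=0$.

In Minkowski signature, a definite $\Gamma^0$ excludes solutions, as observed in [4]. For the converse, assume there are none. Decompose $S=S_+\oplus S_-$ under a boost. By weights, $\Gamma(s,s)=g_\pm(s)\,v_\pm$ on $S_\pm$, where $v_\pm$ are the future null eigenvectors of the boost. Also, $\Gamma(S_+,S_-)$ is transverse to the boost plane.

Each quadratic form $g_\pm$ has no nontrivial zero and is therefore definite. Since $d\geq3$, a spatial rotation exchanges $v_+$ and $v_-$, so the two forms have the same sign. Hence $\Gamma^0$ is definite.

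In euclidean signature, choose a $\mathrm{Spin}(d)$-invariant scalar product on $S$, so that the $\Gamma_v$ become symmetric matrices. For unit vectors $v$ and $w$, (2.2) shows that $\Gamma_v^{-1}\Gamma_w$ is orthogonal. Thus $G=\Gamma_v^2$ is independent of the unit vector $v$. It is positive and commutes with every $\Gamma_v$. After the change of basis $G^{-1/4}$ we have

$$\{\Gamma^\mu,\Gamma^\nu\}=2\delta^{\mu\nu}.$$

This is a Clifford system, whose common zeros are described in [16]. We recall the argument. Write $s=s_++s_-$ according to the eigenvalue of $\Gamma^d$. The equation $\Gamma(s,s)=0$ becomes

$$|s_+|=|s_-|,\qquad s_-\perp\Gamma^\mu s_+\quad(\mu=1,\dots,d-1). \tag{5.1}$$

The $d-1$ vectors $\Gamma^\mu s_+$ are mutually orthogonal and have length $|s_+|$. They lie in the negative eigenspace, which has dimension $n/2$. So $n/2\geq d-1$, and (5.1) has a nonzero solution exactly when the inequality is strict.

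In the case of equality, $(v,s_+)\mapsto\Gamma_vs_+$ is a norm-multiplicative bilinear map $\mathbb R^{d-1}\times\mathbb R^{d-1}\to\mathbb R^{d-1}$. Hurwitz's theorem gives $d-1=2,4$ or $8$. In these cases $s\mapsto\Gamma(s,s)$ is a Hopf map.

We conclude that *associativity and hermiticity force the spinorial coordinates to anticommute in exactly two situations:*

1. *Minkowski signature with $\Gamma^0$ definite;*
2. *euclidean signature with $(d,n)=(3,4)$, $(5,8)$ or $(9,16)$.*

*In these superspaces every covariant, hermitian, associative product with numerical coefficients is equivalent to a bosonic Moyal product, to all orders in $\hbar$.*

In even-dimensional euclidean superspace, the bound (3.7) is always reached by a real $A$. The volume element $e_1\cdots e_d$ acts on $S$ as a real operator of square $(-1)^{d/2}$.

- For $d\equiv0\pmod4$, the two chiral summands are real and abelian. This includes the $N=2$ geometries of [3].
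- For $d\equiv2\pmod4$, the chiral summands are complex conjugate, and $\Gamma$ does not pair them. If $W$ is a largest abelian subspace of one of them, then $W\oplus\bar W$ is real, abelian and of dimension $\rho$.

## 6. Final remarks

We have shown that the covariant coordinate algebras introduced in [3], once extended to arbitrary dimension and to parameters depending on $\hbar$, account for all supersymmetric associative star products on flat superspace. Each is quantized by the single formula (4.2). The only redundancy is a supertranslation of the parameters.

The rank of $\{\theta,\theta\}$ is governed by (3.7). This formula separates the two type II superspaces: IIB allows rank 16, whereas IIA allows only 10, as does eleven-dimensional superspace. Simultaneous fermionic T-dualities [17] also require mutually anticommuting supercharges. The same numbers therefore bound how many of them can be performed along constant spinors in flat space.

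Some questions remain open. For real $A$ we have decided existence in every signature. Apart from the cases where $A$ must vanish, however, we have computed the largest real rank only in even euclidean dimensions; elsewhere (3.7) is an upper bound. We have not classified the extremal subspaces for nonminimal supersymmetry with $\nu>0$. Finally, as already noted in [3, 5], a covariant product need not preserve chiral superfields. Equation (4.4) allows actions to be written as integrals over the full superspace, but superpotentials need a separate treatment.
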